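\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hau}{\mathcal{H}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Jm}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}

\title{The Talbot Fractal Behind a Grating of Arbitrary Shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The intensity behind a planar periodic grating is the density of a free
Schr\"odinger evolution on the two-dimensional torus. Berry's heuristics
predict that its graph has dimension five halves whenever the apertures
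have finite perimeter. We prove this for every bounded datum of bounded
variation with a jump. At almost every time the density is H\"older
continuous and its graph has box dimension five halves over every disc.
Its critical Sobolev mass diverges logarithmically at an explicit rate,
which for an aperture without straight edges is area times perimeter
divided by $2\pi^2$. The main tool is a power improvement of the
dispersive estimate on the torus, valid for all data that are not
concentrated at a few points. In dimension four and higher the
box-dimension law is false: the density issued from a ball is unbounded
at almost every time. A weaker law holds in every dimension. For every
datum of Sobolev exponent between zero and one, the density has exactly
that exponent in $L^1$ at almost every time. This gives Berry's formula
for fractal boundaries when dimension is measured by fractional
perimeters.
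\end{abstract}

\noindent\textbf{Keywords:} Talbot Effect, Berry's Conjecture,
Schr\"odinger Equation, Finite Perimeter, Dispersive Estimates, Box
Dimension, Geometry of Numbers

\section{Introduction}

A plane wave that crosses a periodic screen forms images of the screen at
regular distances behind it~\cite{talbot}. In the paraxial approximation,
distance plays the role of time and the field is the free Schr\"odinger
evolution of the transmission function. Berry and Klein~\cite{bk} found
finite sums of shifted copies of the screen at rational times and
fractals at irrational ones. Berry~\cite{berry} predicted that in $d$
dimensions a discontinuity across a surface of finite area, of any shape,
gives the density a graph of dimension $d+\frac12$. He also predicted
that a boundary of fractal dimension $d-1+\gamma$ raises this to
$d+\frac12+\frac\gamma2$. He stated this for a constant wave in a box.
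We study the periodic form, in which the wave starts from the indicator
of an aperture or from a more general transmission function.

For ruled gratings, where $d=1$, the first prediction is a theorem.
Oskolkov~\cite{osk} proved that data of bounded variation become
continuous at irrational times, and Rodnianski~\cite{rod}, building
on~\cite{kr}, computed the dimension for the field. The density was
treated by Chousionis, Erdo\u{g}an, and Tzirakis~\cite{cet} for rational
steps and by Ataei~\cite{ataei} for all data of bounded variation with a
jump. The latter paper also proves a strong law for the critical Sobolev
mass and leaves multidimensional data as an open problem. For other
equations and spaces see~\cite{es,chen,dewan}. On higher-dimensional
tori the closest work is that of Erdo\u{g}an, Huynh, and
McConnell~\cite{ehm}, which concerns the field, for polytopes and for
data of bounded variation in the sense of Vitali. A circular hole belongs
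to neither class.

The planar problem is harder because it is critical. On the circle, the
Gauss sum bound for the Schr\"odinger kernel gives half a derivative of
H\"older regularity. In the plane it just fails to show that the solution
is bounded. The Strichartz inequality fails by the same margin. A set of
finite perimeter has no quantitative flatness that could make up the
difference.

We prove the planar prediction under Berry's hypothesis of finite
perimeter, and more generally for every bounded datum of bounded
variation with a jump. At almost every time the field is H\"older
continuous, and the graph of the density has upper and lower box
dimension five halves over every disc. We also obtain the planar strong
law. Its constant is the mass of the datum times the integral of the
squared jump, divided by $2\pi^2$, unless the jump set has straight edges
of rational slope. Such edges contribute an explicit time-dependent term.

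The new ingredient is a dispersive estimate that gains a power over the
Gauss sum bound. At a rational time the solution is a quadratic
exponential sum over the points of the grating, rounded to a lattice
whose spacing is the reciprocal of the denominator. If these sums are
large for many times, then many pairs of point configurations satisfy a
quadratic congruence for many denominators at once. We show that the two
configurations of such a pair are related by a rational isometry of small
height. There are too few such isometries, so the sums must cancel.

The remaining results concern higher dimensions. From dimension four on,
the bright spot at the center of a spherical aperture makes the density
unbounded at almost every time, and the box-dimension law fails. In every
dimension, however, the density is exactly as rough as the datum in the
sense of mean oscillation, with no assumption of bounded variation. Both
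of Berry's formulas therefore hold for the dimension defined by
fractional perimeters.

Section~\ref{sec:prelim} collects the standard tools.
Section~\ref{sec:smooth} presents the dispersive estimate,
Section~\ref{sec:law} the planar strong law and dimension theorem, and
Section~\ref{sec:high} the results in higher dimensions.
Section~\ref{sec:concl} lists what remains open. The longer proofs are in
Appendix~\ref{app}.

\section{Preliminaries}\label{sec:prelim}

Let $\T^d=\R^d/\Z^d$ and $e(z)=e^{2\pi iz}$. For complex-valued
$g\in L^2(\T^d)$ the field and the density are
\[
 u(x,t)=S_tg(x)=\sum_{n\in\Z^d}\hat g(n)\,e(n\cdot x-|n|^2t),
 \qquad w=|u|^2 .
\]
We write $\delta_hF=F(\cdot+h)-F$. Fix a smooth radial $\chi$ equal to one
on the unit ball and supported in the ball of radius two. Let $P_{\le N}$
have symbol $\chi(n/N)$, and for dyadic $N$ put
$P_N=P_{\le N}-P_{\le N/2}$, with $P_1=P_{\le1}$. A function has
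\emph{degree $N$} if its frequencies satisfy $|n|\le2N$. Such a function
is reproduced by convolution with a kernel bounded by
$CN^d(1+N|x|)^{-d-1}$, and so
\begin{equation}\label{eq:max}
 \|F^*\|_p\lesssim\|F\|_p\quad(1\le p\le\infty),\qquad
 F^*(x):=\sup_{|y-x|_\infty\le1/N}|F(y)| .
\end{equation}

At a reduced fraction $a/q$ we have the revival formula
\begin{equation}\label{eq:revival}
 S_{a/q}f(x)=\sum_{r\in(\Z/q\Z)^d}G(r)\,f(x-r/q),\qquad
 G(r)=q^{-d}\sum_{n\in(\Z/q\Z)^d}e\Big(\frac{r\cdot n-a|n|^2}{q}\Big).
\end{equation}
Here $|G(r)|\le(2/q)^{d/2}$. If $q$ is an odd prime and $4ab\equiv1\pmod q$,
then $G(r)$ is a unimodular constant times $q^{-d/2}e(b|r|^2/q)$.
Expanding in Fourier series gives, for $m\in\Z^d$ and every $t$,
\begin{align}
 \int e(-m\cdot x)\,|S_tf|^2\,dx
 &=\int e(-m\cdot x)\,f(x-mt)\,\overline{f(x+mt)}\,dx,\label{eq:amb}\\
 \int e(-m\cdot x)\,(S_tf)^2\,dx
 &=e(-|m|^2t)\int e(-m\cdot x)\,S_{2t}f(x+2mt)\,f(x)\,dx.\label{eq:amb2}
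\end{align}
We use the Strichartz inequality of Bourgain~\cite{bourgain} for $d\le2$
and of Bourgain and Demeter~\cite{bd} in general. If $\hat f$ is supported
in a cube of side $N$, in any position, then for every $\eps>0$
\begin{equation}\label{eq:str}
 \|S_tf\|_{L^p(\T^{d+1})}\lesssim_\eps N^\eps\|f\|_2,\qquad p=\frac{2(d+2)}d .
\end{equation}
The next lemma uses the Hardy space argument of~\cite{ataei}.

\begin{lemma}[No dark sets]\label{lem:dark}
If $g\ne0$, then $u\neq0$ almost everywhere on $\T^d\times\T$.
\end{lemma}

\begin{proof}
Write $u=\sum_{j\ge0}a_j(x)e(-jt)$. The $a_j$ are trigonometric
polynomials, not all zero, and $\sum\|a_j\|_2^2<\infty$. So for almost
every $x$ the function $\overline{u(x,\cdot)}$ is a nonzero element of the
Hardy space $H^2$. Such a function vanishes only on a null
set~\cite[Theorem~2.2]{duren}.
\end{proof}

A function $g\in L^1(\T^2)$ has \emph{bounded variation} if its gradient
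is a finite measure~\cite{afp}. If $g$ is also bounded, then
\begin{equation}\label{eq:bv}
 \|P_Ng\|_1\lesssim N^{-1},\qquad\|P_Ng\|_\infty\lesssim1,\qquad
 \|P_Ng\|_2^2\lesssim N^{-1},\qquad\|\delta_hg\|_2^2\lesssim|h| .
\end{equation}
Its jump set $J=J_g$ is a countably rectifiable Borel set with a unit
normal $\nu$. Let $[g]$ be the jump in the direction $\nu$, extended by
zero off $J$, and put
\[
 \Jm(g)=\int_J|[g]|^2\,d\Hau^1 .
\]
We say that $g$ \emph{has a jump} if $\Jm(g)>0$. For the indicator of a
set, $\Jm$ is the perimeter. Fine-scale energy is measured by
\[
 \En_h(f,f')(x)=\frac1{4h}\int_{S^1}\delta_{hv}f(x)\,
 \overline{\delta_{hv}f'(x)}\,dv,\qquad\En_h(f)=\En_h(f,f),
\]
where $h>0$ and $dv$ is arclength. The following planar form of Wiener's
theorem is known; see~\cite{pol}.

\begin{lemma}[Jump energy]\label{lem:wiener}
If $f,f'$ are bounded and of bounded variation on $\T^2$ and $\varphi$ is
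continuous, then
\[
 \lim_{h\to0}\int\varphi\,\En_h(f,f')\,dx
 =\int_{J_f\cap J_{f'}}\varphi\,[f]\,\overline{[f']}\,d\Hau^1,
\]
the two jumps being taken across the same normal.
\end{lemma}

\begin{proof}
By polarization and a partition of unity we may take $f=f'$ and
$\varphi\ge0$ of small support. On a line,
$h^{-1}\int\varphi|\delta_hF|^2\to\sum_z\varphi(z)|[F](z)|^2$. This is
clear for a step function with finitely many jumps. A general $F$ is such
a function plus a remainder whose jumps are below $\eps$, and for the
remainder the upper limit is $O(\eps\operatorname{Var}F)$. The integrals
are dominated by $C\|F\|_\infty\operatorname{Var}F$. Integrate over the
lines of direction $v$. The slicing theorems for functions of bounded
variation~\cite[Section~3.11]{afp} and the area formula give the limit
$\int_{J_f}\varphi|[f]|^2|\nu\cdot v|\,d\Hau^1$. Finally integrate in $v$,
using $\int_{S^1}|\nu\cdot v|\,dv=4$.
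\end{proof}

\section{Smoothing at Generic Times}\label{sec: smooth}\label{sec:smooth}

For $f$ of degree $N$ and most $t$, the Gauss sum bound gives
$\|S_tf\|_\infty\lesssim N^{d/2+\eps}\|f\|_1$. The exponent $d/2$ is
attained at every time by an approximate point mass. The main estimate of
the paper says that any polynomial spreading of the mass lowers it.

\begin{theorem}[Improved dispersive estimate]\label{thm:disp}
For $d\ge1$ and $\lambda>0$ there are $\eta>0$ and $C$ with the following
property. Let $f$ be a function of degree $N$ on $\T^d$ with
$\|f\|_1\le1$ and $\|f\|_\infty\le N^{d-\lambda}$. Then
\[
 \|S_tf\|_\infty\le CN^{d/2-\eta}
\]
for all $t\in\T$ outside a set of measure at most $CN^{-\eta}$.
\end{theorem}

The proof, in Appendix~\ref{app}, first treats times $a/q$ with $q$ a
prime near $N$. There the supremum in $x$ is a supremum over linear
phases of a quadratic exponential sum. We remove the linear phase by
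raising the sum to a power and comparing two tuples of points with the
same sum, drawn independently given that sum. This use of the
Cauchy--Schwarz inequality is familiar in additive combinatorics, for
instance from~\cite{kt}. Averaging over $a$ then leaves one congruence
modulo $q$. The following lemma shows that the congruence rarely holds
for many $q$. Integer parts are taken coordinatewise.

\begin{lemma}[Rigidity of resonant pairs]\label{lem:rigid}
For $Y,Y'\in[0,1)^k$ let $n(Y,Y')$ be the number of integers $q\in[N,2N]$
that divide
\[
 D_q(Y,Y')=|\lfloor qY\rfloor|^2-|\lfloor qY'\rfloor|^2 .
\]
There is $C_0=C_0(k)\ge1$ such that, for every $Y$ and every $H\ge1$, the
set of $Y'$ with $n(Y,Y')\ge N/H$ is covered by $C_0H^{C_0}$ balls of
radius $C_0/N$.
\end{lemma}

\begin{proof}
We may assume that $N/H$ exceeds a large constant depending on $k$, since
otherwise $O(H^k)$ balls cover the whole cube. Let $n(Y,Y')\ge N/H$, and
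put $z_q=\lfloor qY\rfloor/q$ and $z_q'=\lfloor qY'\rfloor/q$. If
$p\mid D_p$ and $q\mid D_q$, then
\[
 pq\big(|z_p-z_q|^2-|z_p'-z_q'|^2\big)
 =q\frac{D_p}p+p\frac{D_q}q
 -2\big(\lfloor pY\rfloor\cdot\lfloor qY\rfloor
 -\lfloor pY'\rfloor\cdot\lfloor qY'\rfloor\big)
\]
is an integer. All the points $(z_q,z_q')$ lie in a cube of side $1/N$
with a corner at $(Y,Y')$. Divide it into $O(1)$ cubes of diameter less
than $1/(2N)$. One of them contains the points of a set $\mathcal Q$ of
$\gtrsim N/H$ admissible $q$. For $p,q\in\mathcal Q$ the integer above has
modulus less than one, so $|z_p-z_q|=|z_p'-z_q'|$. Let $\mathcal A$ be the
affine span of these points. By polarization the form $|z|^2-|z'|^2$
vanishes on the direction space of $\mathcal A$. Thus
\begin{equation}\label{eq:isom}
 |z-\tilde z|=|z'-\tilde z'|\qquad\text{for all }
 (z,z'),(\tilde z,\tilde z')\in\mathcal A .
\end{equation}

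We now count the possible $\mathcal A$. Let $W\subset\R^{1+2k}$ be the
linear span of the integer vectors
$V_q=(q,\lfloor qY\rfloor,\lfloor qY'\rfloor)$, $q\in\mathcal Q$. It
determines $\mathcal A$ as its section at first coordinate one. Let
$r=\dim W$, and let $\Delta$ be the covolume of $W\cap\Z^{1+2k}$ in $W$.
The convex hull $K$ of $0$ and the $V_q$ lies within distance $O(1)$ of
the segment from $0$ to $2N(1,Y,Y')$. It is therefore covered by $O(N)$
unit balls, and $\operatorname{vol}_r(K)\lesssim N$. By Blichfeldt's
inequality~\cite{blich}, an $r$-dimensional lattice polytope $K$ contains
at most $r!\operatorname{vol}_r(K)/\Delta+r$ lattice points. Hence
$\Delta\lesssim N/|\mathcal Q|\lesssim H$. The exterior product of a basis
of $W\cap\Z^{1+2k}$ is an integer vector of length $\Delta$ that
determines $W$. So there are $O(H^{O(1)})$ possible $\mathcal A$.

Finally, $(Y,Y')$ is within $O(1/N)$ of $\mathcal A$. If $(Y,Y'')$ is also
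within $O(1/N)$ of $\mathcal A$, then $|Y'-Y''|\lesssim1/N$
by~\eqref{eq:isom}. Each $\mathcal A$ thus accounts for one ball.
\end{proof}

In the plane, Theorem~\ref{thm:disp} supplies the missing power.

\begin{corollary}[H\"older continuity]\label{cor:holder}
There is an absolute constant $\eta\in(0,1)$ such that, if $g$ is bounded
and of bounded variation on $\T^2$, then for almost every $t$ and every
$\eps>0$,
\begin{equation}\label{eq:blocks}
 \|P_Nu(\cdot,t)\|_\infty\lesssim_tN^{-\eta},\qquad
 \|P_Nu(\cdot,t)\|_4\lesssim_{t,\eps}N^{-1/2+\eps} .
\end{equation}
In particular $u(\cdot,t)$ and $w(\cdot,t)$ belong to $C^\eta(\T^2)$.
\end{corollary}

\begin{proof}
By~\eqref{eq:bv}, Theorem~\ref{thm:disp} applies with $d=2$ and
$\lambda=1$ to $f=cNP_Ng$, where $c>0$ depends only on $g$. The
exceptional measures are summable over dyadic $N$, and the
Borel--Cantelli lemma gives the first bound. The second follows in the
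same way from~\eqref{eq:str}, \eqref{eq:bv}, and Markov's inequality.
\end{proof}

\begin{remark}[The size of the kernel is not enough]
The Gauss sum bound gives only $\|P_Nu\|_\infty\lesssim N^\eps$, and so
does~\eqref{eq:str} combined with Bernstein's inequality. If $|n|^2$ is
replaced by $n_1^2-n_2^2$, the kernel has the same size, but every
function of $x_1+x_2$ is stationary and Corollary~\ref{cor:holder} is
false. Our proof uses the definiteness of the form in the last paragraph
of the proof of Lemma~\ref{lem:rigid}.
\end{remark}

\section{The Strong Law in the Plane}\label{sec:law}

In this section $g$ is bounded and of bounded variation on $\T^2$. We
first locate its fine-scale energy at time $t$. Call a closed geodesic
$\ell=\{x_\ell+sk:s\in\T\}$, with $k\in\Z^2$ primitive, an \emph{edge} if
$\Hau^1(J\cap\ell)>0$. There are at most countably many edges. Choose a
constant normal along each, and let $\phi_\ell(s)=[g](x_\ell+sk)$. Using
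the one-dimensional evolution of $\phi_\ell$, define
\begin{equation}\label{eq:rho}
 \varrho(x,t)=\Jm_0+\sum_\ell\varrho_\ell(x,t),\qquad
 \varrho_\ell(x,t)=\frac1{|k|}
 \sum_{\substack{s\in\T\\|k|^2s\,\equiv\,k\cdot(x-x_\ell)\bmod1}}
 \big|S_{t/|k|^2}\phi_\ell(s)\big|^2 .
\end{equation}
Here $\Jm_0$ is the integral of $|[g]|^2$ over the part of $J$ that lies
on no edge. We have $\int\varrho\,dx=\Jm(g)$, and $\varrho\equiv\Jm(g)$
when there are no edges.

\begin{lemma}[Distribution of the jump energy]\label{lem:energy}
For almost every $t$, as $h\to0$,
\[
 \En_h(u)\,dx\rightharpoonup\varrho(\cdot,t)\,dx,\qquad
 \En_h(u,\bar u)\,dx\rightharpoonup0
\]
weakly as measures on $\T^2$. If $g$ has a jump, then $\varrho>0$ almost
everywhere.
\end{lemma}

The proof, in Appendix~\ref{app}, applies Lemma~\ref{lem:wiener} to the
right side of~\eqref{eq:amb}. The Fourier coefficient at $m$ becomes an
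integral over the overlap of two translates of the jump set, and for
almost every $t$ only edges parallel to $m$ overlap. The energy of an
edge spreads uniformly across the edge and evolves along it. This is the
behavior found by Anantharaman and Maci\`a~\cite{am} for semiclassical
measures in rational directions.

The critical mass of the density is
\[
 Y_M(t)=\frac12\sum_{|m|\le M}|m|\,|\hat w(m,t)|^2 .
\]
For data depending on one variable this is the quantity studied
in~\cite{ataei}, and the next theorem reduces to the almost-sure law
proved there.

\begin{theorem}[Strong law]\label{thm:law}
Let $g$ be bounded and of bounded variation on $\T^2$, with a jump. For
almost every $t$ the measures $\En_h(w)\,dx$ converge weakly to
$2w\varrho\,dx$, and
\[
 \lim_{M\to\infty}\frac{Y_M(t)}{\log M}
 =\frac1{2\pi^2}\int_{\T^2}w(x,t)\,\varrho(x,t)\,dx>0 .
\]
If $g$ has no edges, the limit is $\|g\|_2^2\,\Jm(g)/(2\pi^2)$.
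\end{theorem}

For a circular hole of radius $R<\frac12$ the limit is $R^3$.

\begin{theorem}[Berry's law in the plane]\label{thm:dim}
Let $g$ be bounded and of bounded variation on $\T^2$, with a jump. For
example, let $g$ be the indicator of any set of finite perimeter and of
measure strictly between zero and one. For almost every $t$, the graph of
$w(\cdot,t)$ over every disc has upper and lower box dimension $\frac52$.
The same holds for the graph of $\re(e^{i\theta}u(\cdot,t))$, for every
real $\theta$.
\end{theorem}

Both theorems are proved in Appendix~\ref{app}. The lower bound comes
from the strong law by the interpolation of Chamizo and
C\'ordoba~\cite{cc}, also used in~\cite{es}. For the upper bound we do not
need the H\"older exponent $\frac12$. The $L^4$ bound
in~\eqref{eq:blocks} gives every high frequency the correct average
oscillation, with no decay in the frequency. The $L^\infty$ bound then
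cuts off the sum over frequencies at a power of the scale.

\section{Higher Dimensions and Fractal Boundaries}\label{sec:high}

Corollary~\ref{cor:holder} and Theorem~\ref{thm:dim} do not extend to all
dimensions, even for the most regular aperture.

\begin{theorem}[Failure from dimension four]\label{thm:ball}
Let $g$ be the indicator of a ball of radius $R<\frac12$ in $\T^d$. If
$d\ge5$, then $w(\cdot,t)$ is essentially unbounded for every irrational
$t$. If $d=4$, this holds for every irrational $t$ that is not badly
approximable, and hence for almost every $t$.
\end{theorem}

Shortly after time zero the waves from the sphere focus at its center, as
in the Arago spot and the Pinsky phenomenon~\cite{pt}. The focus recurs
near every rational time, weakened by the Gauss factor. From dimension
four on it is strong enough to be seen at almost every time.

An $L^1$ measure of roughness is less sensitive to such spikes. For
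$F\in L^1$ and $g\in L^2$ put
\[
 \sigma(F)=\sup\{\sigma:\|\delta_hF\|_1\lesssim|h|^\sigma\},\qquad
 s(g)=\sup\{s:g\in H^s\}.
\]

\begin{theorem}[Exact roughness of the density]\label{thm:rough}
Let $d\ge1$ and $g\in L^2(\T^d)$, with $0<s(g)<1$.
\begin{enumerate}
\item[(i)] For almost every $t$, $\sigma(w(\cdot,t))=s(g)$.
\item[(ii)] The supremum of the $\sigma$ for which
$\|w(\cdot,\cdot+\tau)-w\|_{L^1(\T^{d+1})}\lesssim|\tau|^\sigma$ is
$s(g)/2$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app}. If the density were smoother, the
high frequencies of the field would have to concentrate on its zero set.
That set is null, and weak limits of Schr\"odinger densities on tori are
absolutely continuous.

Following Visintin~\cite{vis}, the boundary of a set $A$ of finite measure
in an $n$-dimensional space has \emph{fractional-perimeter dimension}
$n-\sigma(\mathbf 1_A)$. This never exceeds the upper box dimension of the
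boundary. The fractional-perimeter dimension of the graph of $w$ means
that of the boundary of $\Gamma=\{(x,z):0<z<w(x,t)\}$.

\begin{corollary}[Berry's formula for fractal boundaries]\label{cor:fractal}
Let $\Omega\subset\T^d$ be a measurable set whose boundary has
fractional-perimeter dimension $d-1+\gamma$, with $0\le\gamma<1$, and let
$g=\mathbf 1_\Omega$. For almost every $t$ the graph of $w(\cdot,t)$ has
fractional-perimeter dimension $d+\frac12+\frac\gamma2$.
\end{corollary}

\begin{proof}
Since $\|\delta_hg\|_2^2=\|\delta_hg\|_1$, we have $s(g)=(1-\gamma)/2$.
The symmetric difference of $\Gamma$ and its translate by $(h,\zeta)$ has
measure at most $\|\delta_hw\|_1+2|\zeta|$, with equality when $\zeta=0$.
So $\sigma(\mathbf 1_\Gamma)=(1-\gamma)/2$ by Theorem~\ref{thm:rough}.
\end{proof}

Part (ii) of the theorem likewise gives Berry's temporal value
$2-s(g)/2=(7+\gamma)/4$, in the mean over $x$.

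\section{Conclusion}\label{sec:concl}

Behind a planar grating of finite perimeter, of any shape, the intensity
at almost every distance is a continuous surface of box dimension five
halves. The box-dimension law thus holds for all apertures of finite
perimeter in dimensions one and two, and it fails from dimension four on.
Its fractional-perimeter form holds in every dimension.

Several questions are not settled here. We do not know whether the
box-dimension law holds in dimension three, even for a ball. The exponent
$\eta$ in Corollary~\ref{cor:holder} is very small, and we have not tried
to optimize it. For fractal boundaries and for time traces we do not
determine the box dimension. Hausdorff dimension is not addressed.
Finally, our arguments use the arithmetic of the torus and do not apply
to the Dirichlet problem in a domain of arbitrary shape.

\appendix
\section{Proofs}\label{app}

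\begin{proof}[Proof of Theorem~\ref{thm:disp} (Improved dispersive estimate)]
We may assume that $N$ is large. Fix an integer $m$ with
$m\lambda\ge d+1$, and put $c=1/(2C_0)$, where $C_0=C_0(md)$ is the
constant of Lemma~\ref{lem:rigid}. Let $\mathcal P$ be the set of primes in
$[N,2N]$. Implied constants depend only on $d$ and $\lambda$.

\emph{First, the exponential sum.} Let $q\in\mathcal P$, $1\le a<q$, and
$4ab\equiv1\pmod q$. The function $F=S_{a/q}f$ has degree $N$. The sum of
the modulus of its reproducing kernel over any translate of the grid
$q^{-1}\Z^d/\Z^d$ is $O(N^d)$. Therefore
\[
 \|F\|_\infty\lesssim q^d\int_{[0,1/q)^d}\max_{\xi\in\Z^d}|F(z+\xi/q)|\,dz .
\]
By~\eqref{eq:revival},
\[
 |F(z+\xi/q)|=q^{-d/2}\Big|\sum_{r\in\{0,\dots,q-1\}^d}f(z+r/q)\,
 e\Big(\frac{b|r|^2-2b\,\xi\cdot r}q\Big)\Big| .
\]
For $y\in[0,1)^d$ put $f_{q,z}(y)=f(z+\lfloor qy\rfloor/q)$, so that
$|f_{q,z}|\le f^*$. Writing the sum as an integral, we obtain
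\begin{equation}\label{eq:step1}
 N^{-d/2}\|S_{a/q}f\|_\infty\lesssim q^d\int_{[0,1/q)^d}T(q,b,z)\,dz,
\end{equation}
where
\[
 T(q,b,z)=\max_{\xi\in\Z^d}\Big|\int_{[0,1)^d}f_{q,z}(y)\,
 e\Big(\frac{b|\lfloor qy\rfloor|^2+\xi\cdot\lfloor qy\rfloor}q\Big)dy\Big| .
\]

\emph{Second, removal of the linear phase.} Write $Y=(y_1,\dots,y_m)$ for
a point of $[0,1)^{md}$, and let $\mu$ be the measure with density
$\prod_if^*(y_i)$. By~\eqref{eq:max} and the hypotheses, $\mu$ has mass
$O(1)$ and gives mass $O(N^{-m\lambda})$ to each ball of radius $C_0/N$.
For $s\in\Z^d$ let
\[
 A_s=\{Y:\lfloor N(y_1+\dots+y_m)\rfloor=s\}.
\]
We keep only those $s$ with $\mu(A_s)>0$; there are $O(N^d)$ of them.
Define a measure on pairs by
\[
 \Pi=\sum_s\frac{\mu|_{A_s}\otimes\mu|_{A_s}}{\mu(A_s)} .
\]
It has mass $O(1)$ and does not depend on $q$, $b$, or $z$.

Fix $q$ and $z$. On $A_s$ the integer vector $\sum_i\lfloor qy_i\rfloor$
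is within $O(1)$ of $qs/N$, so it takes $O(1)$ values. Partition $A_s$
into the corresponding sets $A_{s,j}$. In the $m$th power of the integral
defining $T$, the linear phase is constant on each $A_{s,j}$. Hence
\[
 T(q,b,z)^m\le\sum_{s,j}|I_{s,j}(b)|,\qquad
 I_{s,j}(b)=\int_{A_{s,j}}\prod_if_{q,z}(y_i)\,
 e\big(b|\lfloor qY\rfloor|^2/q\big)\,dY .
\]
Since $\sum_{s,j}\mu(A_s)\lesssim1$, the Cauchy--Schwarz inequality gives
\[
 T(q,b,z)^{2m}\lesssim\sum_{s,j}\frac{|I_{s,j}(b)|^2}{\mu(A_s)} .
\]
Average over all $b$ modulo $q$ and expand the square. Only the pairs in
$R_q=\{(Y,Y'):q\mid D_q(Y,Y')\}$ survive, and so
\begin{equation}\label{eq:step2}
 \frac1q\sum_{b\bmod q}T(q,b,z)^{2m}\lesssim\Pi(R_q).
\end{equation}

\emph{Third, the average over denominators.} Apply Lemma~\ref{lem:rigid}
with $H=N^c$. For each $Y$, the set of $Y'$ with $n(Y,Y')\ge N^{1-c}$ has
$\mu$-measure $O(N^{1/2-m\lambda})$. Each $s$ therefore contributes
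$O(N^{1/2-m\lambda})$ to the $\Pi$-measure of $\{n\ge N^{1-c}\}$, and the
total is $O(N^{d+1/2-m\lambda})=O(N^{-1/2})$. Consequently
\[
 \sum_{q\in\mathcal P}\Pi(R_q)\le\int n\,d\Pi
 \lesssim N^{1-c}+N^{1/2}\lesssim N^{1-c}.
\]
The map $a\mapsto b$ is injective. By~\eqref{eq:step1}, Jensen's
inequality in $z$, and~\eqref{eq:step2},
\[
 \sum_{q\in\mathcal P}\sum_{a=1}^{q-1}
 \big(N^{-d/2}\|S_{a/q}f\|_\infty\big)^{2m}\lesssim N^{2-c}.
\]
Call $a/q$, with $q\in\mathcal P$ and $0\le a<q$, \emph{good} if $a\ne0$
and $\|S_{a/q}f\|_\infty\le N^{d/2-c/(4m)}$. All but $O(N^{2-c/2})$ of
these fractions are good.

\emph{Fourth, general times.} Put $\alpha=c/(8md)$ and
$\beta_0=N^{\alpha-2}$. Let $\psi_q$ be the indicator of the
$\beta_0$-neighborhood of $q^{-1}\Z/\Z$ in $\T$, and let
$\psi=\sum_{q\in\mathcal P}\psi_q$. By Chebyshev's bound for primes, the
mean of $\psi$ is
\[
 \Lambda=2\beta_0\sum_{q\in\mathcal P}q\gtrsim N^\alpha/\log N .
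\]
The nonzero frequencies $j$ of $\psi_q$ are multiples of $q$, and
$|\hat\psi_q(j)|\le q/(\pi|j|)$. For distinct primes $q,q'$ the covariance
of $\psi_q$ and $\psi_{q'}$ is therefore at most $1/(3qq')$. So $\psi$ has
variance at most $\Lambda+1$, and the set $\{\psi=0\}$ has measure
$O(N^{-\alpha}\log N)$. The times within $\beta_0$ of a fraction that is
not good have measure $O(N^{\alpha-c/2})=O(N^{-\alpha})$.

Every other time has the form $t=a/q+\beta$ with $a/q$ good and
$|\beta|\le\beta_0$. On functions of degree $N$, the operator $S_\beta$ has
symbol $\chi(n/2N)e(-\beta|n|^2)$. The $L^1$ norm of its kernel is bounded
by the $H^d(\R^d)$ norm of $\chi(\xi/2)e(-\beta N^2|\xi|^2)$, which is
$O(N^{\alpha d})$. Thus
\[
 \|S_tf\|_\infty\lesssim N^{\alpha d}N^{d/2-c/(4m)}=N^{d/2-c/(8m)},
\]
and the theorem holds with $\eta=\alpha/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:energy} (Distribution of the jump energy)]
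By~\eqref{eq:bv} and unitarity the measures have bounded mass, so it is
enough to consider their Fourier coefficients. Differences commute with
$S_t$ and with translations. Apply~\eqref{eq:amb} to $\delta_{hv}g$, and
then Lemma~\ref{lem:wiener} to $g(\cdot-mt)$ and $g(\cdot+mt)$. For every
$t$ this gives
\begin{equation}\label{eq:coef}
 \lim_{h\to0}\int e(-m\cdot x)\,\En_h(u)\,dx
 =\int_{(J+mt)\cap(J-mt)}e(-m\cdot x)\,[g](x-mt)\,
 \overline{[g](x+mt)}\,d\Hau^1,
\end{equation}
with the normals matched. For $m=0$ the right side is $\Jm(g)$.

Let $m=jk$, with $k$ primitive and $j\neq0$. If $y\in J$ lies on no edge
parallel to $k$, the set of $t$ with $y+2mt\in J$ is null. Since $\Hau^1$
is $\sigma$-finite on $J$, Tonelli's theorem shows that for almost every
$t$ the points $y=x-mt$ of this kind contribute nothing
to~\eqref{eq:coef}. An edge $\ell$ parallel to $k$ contributes
\[
 |k|\,e(-jk\cdot x_\ell)\int_\T e(-j|k|^2s)\,\phi_\ell(s-jt)\,
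 \overline{\phi_\ell(s+jt)}\,ds .
\]
By~\eqref{eq:amb} in one dimension, the integral is the Fourier
coefficient of $|S_{t/|k|^2}\phi_\ell|^2$ at $j|k|^2$. The sum
in~\eqref{eq:rho} has $|k|^2$ terms and retains exactly these frequencies.
So the contribution is $\hat\varrho_\ell(m)$. For edges not parallel to
$k$ we have $\hat\varrho_\ell(m)=0$. This proves the first limit.

For the second, let $t$ be such that the first limit holds at time $2t$.
By~\eqref{eq:amb2} and the Cauchy--Schwarz inequality in $v$,
\[
 \Big|\int e(-m\cdot x)\,\En_h(u,\bar u)\,dx\Big|
 \le\int\En_h(S_{2t}g)(x+2mt)^{1/2}\,\En_h(g)(x)^{1/2}\,dx .
\]
The first energy converges weakly to an absolutely continuous measure. By
Lemma~\ref{lem:wiener} the second converges to $|[g]|^2\Hau^1|_J$, which
is singular. Given $\eps>0$, choose a continuous $\varphi$ with values in
$[0,1]$ such that $\varphi$ has integral below $\eps$ for the first limit
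and $1-\varphi$ has integral below $\eps$ for the second. Split the
integral accordingly and apply the Cauchy--Schwarz inequality to each
part. The upper limit is $O(\eps^{1/2})$, and hence zero.

Finally, if $g$ has a jump, then $\Jm_0>0$ or some $\phi_\ell$ is nonzero.
In the second case $\varrho_\ell>0$ almost everywhere by
Lemma~\ref{lem:dark} with $d=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:law} (Strong law)]
Fix $t$ for which Corollary~\ref{cor:holder} and Lemma~\ref{lem:energy}
hold and $w\varrho>0$ almost everywhere. By Lemma~\ref{lem:dark}, almost
every $t$ qualifies. The identity
\begin{equation}\label{eq:diff}
 \delta_yw=2\re(\bar u\,\delta_yu)+|\delta_yu|^2
\end{equation}
and the uniform continuity of $u(\cdot,t)$ give
\[
 \En_h(w)=2|u|^2\,\En_h(u)+2\re\big(\bar u^2\,\En_h(u,\bar u)\big)
 +o(1)\,\En_h(u),
\]
where the $o(1)$ is uniform in $x$. Since $u$ is continuous,
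Lemma~\ref{lem:energy} yields $\En_h(w)\,dx\rightharpoonup2w\varrho\,dx$.

By Parseval's identity,
\[
 E(h):=\int\En_h(w)\,dx
 =\sum_m|\hat w(m)|^2\,\frac1h\int_{S^1}\sin^2(\pi h\,m\cdot v)\,dv .
\]
As $E$ is bounded, $\sum_{N\le|m|<2N}|\hat w(m)|^2\lesssim1/N$. Also
\[
 \int_0^\infty\!\!\int_{S^1}\sin^2(\pi h\,m\cdot v)\,dv\,\frac{dh}{h^2}
 =2\pi^2|m| .
\]
Restricting this integral to $1/M\le h\le1$ changes it by $O(1+|m|^2/M)$
when $|m|\le M$, and leaves $O(M)$ when $|m|>M$. Summing in $m$,
\[
 \int_{1/M}^1E(h)\,\frac{dh}h=4\pi^2Y_M+O(1).
\]
The left side is $(2\int w\varrho+o(1))\log M$, which proves the limit. If
there are no edges, then $\int w\varrho=\|g\|_2^2\,\Jm(g)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dim} (Berry's law in the plane)]
Fix $t$ as in the previous proof. Let $F$ be $w$ or $\re(e^{i\theta}u)$,
so that $|F(x)-F(y)|\lesssim|u(x)-u(y)|$. For dyadic $h$, let $Q$ range
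over the closed grid squares of side $h$. Let $\mathcal N_h$ be the number
of grid cubes of side $h$ that meet the graph of $F$ over a disc $U$.
Since $F$ is continuous,
\begin{equation}\label{eq:count}
 h^{-1}\sum_{Q\subset U}\osc_QF\lesssim\mathcal N_h
 \lesssim h^{-2}+h^{-1}\sum_Q\osc_QF .
\end{equation}

\emph{Upper bound.} Let $O_N=h^2\sum_Q\osc_QP_Nu$. For $N\le1/h$,
apply~\eqref{eq:max} to the gradient:
\[
 O_N\lesssim h\|\nabla P_Nu\|_1\lesssim hN\|P_Ng\|_2\lesssim hN^{1/2}.
\]
For $N>1/h$, subdivide into squares of side $1/N$ and
use~\eqref{eq:max} and~\eqref{eq:blocks}:
\[
 O_N\le2\Big(h^2\sum_Q\sup_Q|P_Nu|^4\Big)^{1/4}
 \lesssim(hN)^{1/2}\|P_Nu\|_4\lesssim h^{1/2}N^\eps .
\]
We use this for $N\le h^{-1/\eta}$, and $O_N\lesssim N^{-\eta}$ for larger
$N$. Summing over dyadic $N$ gives
$\sum_NO_N\lesssim h^{1/2-\eps/\eta}$. By~\eqref{eq:count},
$\mathcal N_h\lesssim h^{-5/2-\eps/\eta}$.

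\emph{Lower bound.} The measures $\En_h(F)\,dx$ converge weakly to a
measure whose density is positive almost everywhere. For $w$ this is
Theorem~\ref{thm:law}. For the other functions it follows from
Lemma~\ref{lem:energy} and
\[
 \En_h\big(\re(e^{i\theta}u)\big)
 =\tfrac12\En_h(u)+\tfrac12\re\big(e^{2i\theta}\En_h(u,\bar u)\big).
\]
Let $U'$ be a smaller open disc concentric with $U$, and consider
$X(x,v)=|\delta_{hv}F(x)|$ on $U'\times S^1$. For all small $h$ we have
$\int X^2\gtrsim h$. By~\eqref{eq:blocks},
\[
 \|X\|_4\lesssim\sum_N\min(1,Nh)\,N^{-1/2+\eps}\lesssim h^{1/2-\eps}.
\]
H\"older's inequality gives
\[
 \int X\ge\Big(\int X^2\Big)^{3/2}\Big(\int X^4\Big)^{-1/2}
 \gtrsim h^{1/2+2\eps}.
\]
The points $x$ and $x+hv$ lie in equal or touching squares, so
$\int X\lesssim h^2\sum_{Q\subset U}\osc_QF$. By~\eqref{eq:count},
$\mathcal N_h\gtrsim h^{-5/2+2\eps}$ for all small dyadic $h$. Letting
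$\eps\to0$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ball} (Failure from dimension four)]
Center the ball $B$ at the origin. We first show that
\begin{equation}\label{eq:arago}
 \|S_\tau g\|_\infty\gtrsim|\tau|^{1-d/2}\qquad\text{for small }\tau\ne0 .
\end{equation}
Let $z=A\tau^2+2i\tau$, with $A>0$ to be chosen, and let $\zeta=\pi/z$.
As $\tau\to0$ we have $\re\zeta\to\pi A/4$ and $|\zeta|\sim\pi/(2|\tau|)$.
By Poisson summation,
\[
 \sum_n\hat g(n)\,e^{-\pi z|n|^2}
 =z^{-d/2}\sum_{m\in\Z^d}\int_{B+m}e^{-\zeta|y|^2}dy .
\]
The left side is the average of $S_\tau g$ against a positive heat kernel
of mass one, so its modulus is at most $\|S_\tau g\|_\infty$. Integration
by parts in $|y|^2$ gives
\[
 \int_Be^{-\zeta|y|^2}dy
 =-\frac{|S^{d-1}|R^{d-2}}{2\zeta}\,e^{-\zeta R^2}+O_A(|\zeta|^{-2}).
\]
For $m\neq0$, write
$e^{-\zeta|y|^2}=-(2\zeta|y|^2)^{-1}\,y\cdot\nabla e^{-\zeta|y|^2}$. The
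divergence theorem bounds the integral over $B+m$ by
$C|\zeta|^{-1}e^{-(|m|-R)^2\re\zeta}$, with $C$ independent of $A$ and $m$.
Since $1-R>R$, we can fix $A$ so large that for small $\tau$ these terms
sum to less than half of the main term. This proves~\eqref{eq:arago}.

Now let $a/q$ be a convergent of $t$, and put $\tau=t-a/q$.
By~\eqref{eq:revival}, $S_{-a/q}$ has norm at most $(2q)^{d/2}$ on
$L^\infty$. Therefore
\[
 \|S_tg\|_\infty\ge(2q)^{-d/2}\|S_\tau g\|_\infty
 \gtrsim q^{d/2-2}\,(q^2|\tau|)^{1-d/2}.
\]
We have $q^2|\tau|<1$, so the right side is unbounded when $d\ge5$. For
$d=4$ it is unbounded when $\liminf q^2|\tau|=0$, that is, when $t$ is not
badly approximable.
\end{proof}

The last proof needs a way to test solutions against rough weights.

\begin{lemma}[Rough weights]\label{lem:weights}
Let $a\in L^\infty(\T^{d+1})$ satisfy
$\|\delta_ha(\cdot,t)\|_2\lesssim|h|^\sigma$ uniformly in $t$, for some
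$\sigma>0$. There is $c>0$ such that, for every $V=S_tf$ and dyadic $L$,
\[
 \Big|\iint(a-P_{\le L}a)\,|V|^2\Big|+\Big|\iint(a-P_{\le L}a)\,V^2\Big|
 \lesssim L^{-c}\|f\|_2^2,
\]
where $P_{\le L}$ acts in $x$.
\end{lemma}

\begin{proof}
Let $p$ be as in~\eqref{eq:str} and $r=(d+2)/2$, so that $1/r+2/p=1$. For
dyadic $K$, interpolation between $L^2$ and $L^\infty$ gives
$\|P_Ka\|_{L^r}\lesssim K^{-2c}$ for some $c>0$. Split $f=\sum_Bf_B$ over
frequency cubes of side $K$. In either integral with weight $P_Ka$, each
cube interacts with $O(1)$ cubes. H\"older's inequality
and~\eqref{eq:str} bound the integral by
\[
 CK^{-2c+2\eps}\sum_B\|f_B\|_2^2\lesssim K^{-c}\|f\|_2^2 .
\]
Sum over $K>L$. This is justified because $P_{\le K}a\to a$ boundedly and
in measure.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rough} (Exact roughness of the density)]
Write $s=s(g)$. This is also the supremum of the $\sigma$ with
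$\|\delta_hg\|_2\lesssim|h|^\sigma$. Since
$\|\delta_hw\|_1\le2\|g\|_2\|\delta_hg\|_2$, we have
$\sigma(w(\cdot,t))\ge s$ for every $t$. If (i) fails, there are $s'>s$
and a set $E\subset\T$ of positive measure on which
$\|\delta_hw(\cdot,t)\|_1\le C|h|^{s'}$ for all $h$.

Fix a small $\eps>0$. Choose $h_j\to0$ with
$\alpha_j:=\|\delta_{h_j}g\|_2\ge|h_j|^{s+\eps}$, and put
\[
 f_j=\delta_{h_j}g/\alpha_j,\qquad V_j=S_tf_j .
\]
Then $\|f_j\|_2=1$. Also $\hat f_j(n)\to0$ for each $n$, because
$s+\eps<1$. Since $g\in H^{s-\eps}$, we have
$\alpha_j\lesssim|h_j|^{s-\eps}$ and
$\|f_j\|_{H^\eps}\lesssim|h_j|^{-3\eps}$. By~\eqref{eq:str},
$\|V_j\|_{L^p}\lesssim|h_j|^{-3\eps}$.

Let $b=\mathbf 1_E(t)\,\bar u/(1+|u|)$. Dividing~\eqref{eq:diff} by
$\alpha_j$ gives
\[
 \|\re(bV_j)\|_{L^1(\T^{d+1})}\lesssim|h_j|^{s'-s-\eps}+|h_j|^{s-\eps}.
\]
Interpolate with the $L^p$ bound, recalling that $p>2$. If $\eps$ is small
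enough, then
\begin{equation}\label{eq:vanish}
 \iint|b|^2|V_j|^2+\re\iint b^2V_j^2=2\|\re(bV_j)\|_{L^2}^2\longrightarrow0 .
\end{equation}
For each $t$, the weights $|b|^2$ and $b^2$ are bounded Lipschitz
functions of $u$. Lemma~\ref{lem:weights} therefore applies to them. Up to
an error that is arbitrarily small uniformly in $j$, we may replace each
weight by its projection $P_{\le L}$. This is a finite sum of terms
$\beta(t)e(m\cdot x)$ with $\beta$ bounded.

For such a term,
\[
 \iint\beta(t)e(m\cdot x)\,V_j^2
 =\sum_n\hat f_j(n)\,\hat f_j(-m-n)\,\hat\beta\big(|n|^2+|n+m|^2\big).
\]
This tends to zero, because $\hat\beta$ vanishes at infinity,
$\|f_j\|_2=1$, and $\hat f_j(n)\to0$ for each $n$. Hence
$\iint b^2V_j^2\to0$.

For the first integral in~\eqref{eq:vanish} we use a theorem of Bourgain
and of Anantharaman and Maci\`a~\cite{am}; see also Burq~\cite{burq}. It
states that if $\|f_j\|_2=1$, then every weak limit of the measures
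$|S_tf_j|^2\,dx\,dt$ is absolutely continuous with respect to $dx\,dt$.
Pass to a subsequence with limit $\rho\,dx\,dt$. Then $\int\rho\,dx=1$ for
almost every $t$. The functions $t\mapsto\int e(m\cdot x)|V_j|^2dx$ are
bounded by one, so they converge weak-$*$ in $L^\infty(\T)$. Thus
\[
 \iint P_{\le L}(|b|^2)\,|V_j|^2\longrightarrow\iint P_{\le L}(|b|^2)\,\rho .
\]
Let $L\to\infty$, using Lemma~\ref{lem:weights} on the left and dominated
convergence on the right. We get
$\iint|b|^2|V_j|^2\to\iint|b|^2\rho$. By Lemma~\ref{lem:dark}, $b\ne0$
almost everywhere on $\T^d\times E$, and $\rho$ has mass $|E|>0$ there.
The limit is therefore positive, contradicting~\eqref{eq:vanish}. This
proves (i).

For (ii), note that $s$ is also the supremum of the $\sigma$ with
$\|S_\tau g-g\|_2\lesssim|\tau|^{\sigma/2}$. Repeat the argument with
$E=\T$, with time increments in place of the increments $\delta_{h_j}$,
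and with $|\tau_j|^{1/2}$ in place of $|h_j|$. The functions
$f_j=(S_{\tau_j}g-g)/\|S_{\tau_j}g-g\|_2$ satisfy the same bounds, and the
rest of the proof is unchanged.
\end{proof}

\end{document}
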